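\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\cov}{\mathbb{C}ov}
\DeclareMathOperator{\var}{\mathbb{V}ar}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cc}{{\boldsymbol c}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A short proof of a lower bound for the supremum of fBm]{A short proof of Bisewski's lower bound for the expected supremum of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Bisewski's lower bound for the expected supremum of fractional Brownian motion, for every Hurst index, drift and time horizon that it covers. The bound is the mean of a drifted linear fractional Brownian motion at the time when the driving Brownian motion, with the same drift, is maximal. We compute this mean exactly by moving the last step of a Gaussian random walk to the front. This replaces the Bessel bridges and confluent hypergeometric functions of the original proof.
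\end{abstract}

\maketitle

\section{Introduction}

Let $\{B_H(t):t\ge0\}$ be a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$: a continuous centred Gaussian process with $B_H(0)=0$ and $\e(B_H(t)-B_H(s))^2=|t-s|^{2H}$. We study
\[
\mathscr M_H(T,a):=\e\Big(\sup_{t\in[0,T]}\{B_H(t)-at\}\Big).
\]
The pair $(T,a)$ is always assumed \emph{admissible}: either $T\in(0,\infty)$ and $a\in\R$, or $T=\infty$ and $a>0$.

No formula for $\mathscr M_H(T,a)$ is available when $H\neq\frac12$. Bounds were given in \cite{BMNZ17,BMNZ18} for $a=0$ and in \cite{BDM21} for $T=\infty$. Building on work with D\k{e}bicki and Rolski \cite{BDR}, Bisewski \cite{Bis} found a lower bound for all admissible pairs. He writes the fBm as a moving average of a Brownian motion $B$ and evaluates it at the time $\tau$ at which $B(t)-at$ is maximal. The inequality is then immediate, and the work lies in computing the mean at time $\tau$. In \cite{Bis} this computation uses the Paley--Wiener--Zygmund representation, the joint density of the Brownian maximum and its location, a functional of the 3-dimensional Bessel bridge, a time reversal, and a long appendix of special-function integrals. We are not aware of another derivation.

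In this note we obtain the same exact formulas from one identity for a Gaussian random walk (Lemma~\ref{lem:walk}) and a Riemann sum. We move the last step of the walk to the front whenever the walk ends above zero. This preserves the law of the walk, and it shows that adding a step changes a moving average taken at the maximum by a single term. The mean of that term is explicit, because the maximum of a bridge has a uniformly distributed location.

Both devices are classical. The rearrangement goes back to Dyson's proof of Kac's formula for the expected maximum of a random walk \cite{Kac}. The cyclic shift of a bridge, and the formula for the mean location of the maximum, belong to the fluctuation theory of Sparre Andersen \cite{SA} and Spitzer \cite{Spi}. Our contribution is to apply them to a moving average of the steps. The coupling, the bound and its optimization are those of \cite{Bis}. Identities of Spitzer's type have also been applied formally to the increments of fBm itself, which yields heuristic approximations \cite{MM}. Here only Brownian increments are permuted, so the identities are exact.

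Section~\ref{s:prelim} introduces the coupling and proves the random walk identity. Section~\ref{s:main} states the results, with the lower bound in Corollary~\ref{coro:bound}. Their proofs are in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Linear fractional Brownian motion}

Let $\{B(t):t\in\R\}$ be a standard two-sided Brownian motion. For $H\in(0,1)$ and $\cc=(c_+,c_-)\in\R^2$ put
\begin{equation}\label{def:X}
X_H^\cc(t):=\int_\R\big[k(t-s)-k(-s)\big]\,\dd B(s),\qquad
k(u):=\begin{cases}c_+u^{H-1/2},&u>0,\\ c_-|u|^{H-1/2},&u<0.\end{cases}
\end{equation}
In the notation of \cite{Bis} this is $c_+X_H^+(t)+c_-X_H^-(t)$, and $\cc=(1,0)$ is the representation of Mandelbrot and Van Ness \cite{MvN}. We always take a version that is continuous in $t$. All such versions are indistinguishable, so our formulas apply to the one used in \cite{Bis}.

The process $X_H^\cc$ is a constant multiple of an fBm. Its normalization is known \cite[Lemma~4.1]{ST}: with $\theta_H:=\frac\pi2(H+\frac12)$,
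\begin{equation}\label{eq:V}
V_H^\cc:=\var X_H^\cc(1)=C_H^2\big[(c_++c_-)^2\cos^2\theta_H+(c_+-c_-)^2\sin^2\theta_H\big],
\end{equation}
where
\[
C_H:=\left(\frac{\Gamma(\frac12+H)\Gamma(2-2H)}{2H\,\Gamma(\frac32-H)}\right)^{1/2}.
\]
When $V_H^\cc>0$, the process $B_H^\cc:=X_H^\cc/\sqrt{V_H^\cc}$ is an fBm. This excludes only $\cc=(0,0)$ and, for $H=\frac12$, the pairs with $c_+=c_-$. Directly from \eqref{def:X},
\begin{equation}\label{eq:K}
\cov\big(X_H^\cc(t),B(t)\big)=\int_0^t\big[k(u)-k(-u)\big]\,\dd u=\frac{c_+-c_-}{H+\frac12}\,t^{H+1/2}.
\end{equation}

We use two further textbook facts. The variable $\sup_{t\in[0,1]}|B_H(t)|$ has finite moments of all orders. Also, $B(t)-at$ almost surely attains its maximum over $[0,T]$ at a unique finite time, which we denote by $\tau(T,a)$.

\subsection{Gaussian random walk and the time of its maximum}

Let $\varphi_t$ be the $N(0,t)$ density. Fix $\delta>0$, $a\in\R$ and a real sequence $(w_j)_{j\in\Z}$. Let $\xi_1,\xi_2,\dots$ be independent $N(0,\delta)$ variables, and for $n\ge0$ put
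\[
S_n:=\sum_{i=1}^n(\xi_i-a\delta),\qquad
\sigma_n:=\argmax_{0\le j\le n}S_j,\qquad
F_n:=\sum_{i=1}^n w_{\sigma_n-i}\,\xi_i .
\]
Ties have probability zero, and $S_0=\sigma_0=F_0=0$.

\begin{lemma}\label{lem:walk}
For every $n\ge1$,
\begin{align}
\e\sigma_n-\e\sigma_{n-1}&=\p(S_n>0),\label{eq:sigma}\\
\e F_n-\e F_{n-1}&=\frac{\delta\,\varphi_{n\delta}(an\delta)}{n}\sum_{j=0}^{n-1}(w_j-w_{j-n}).\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma_{n-1}$ and $A:=\{S_n>0\}$. On $A$, replace $(\xi_1,\dots,\xi_n)$ by $(\xi_n,\xi_1,\dots,\xi_{n-1})$, and on $A^c$ leave it unchanged. Since $A$ is invariant under permutations of the steps, the new vector has the same law as the old one. We mark the quantities computed from it with a star.

On $A^c$ the walk almost surely ends below its starting point. Its maximum is therefore not at time $n$, and $\sigma_n^*=\sigma$. On $A$ the new walk ends above its starting point, so its maximum is not at time $0$. Since $S_j^*=S_1^*+S_{j-1}$ for $1\le j\le n$, we get $\sigma_n^*=\sigma+1$. In both cases $\xi_1,\dots,\xi_{n-1}$ keep their positions relative to the maximum, and hence their weights. Thus, almost surely,
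\[
\sigma_n^*=\sigma+\ind_A,\qquad
F_n^*=F_{n-1}+\big(w_\sigma\ind_A+w_{\sigma-n}\ind_{A^c}\big)\xi_n .
\]
The first equality gives \eqref{eq:sigma}.

For the second, condition on $\xi_1,\dots,\xi_{n-1}$. This fixes $\sigma$, and $A=\{\xi_n>a\delta-S_{n-1}\}$. For every real $x$ we have $\e(\xi_n;\xi_n>x)=\delta\varphi_\delta(x)=-\e(\xi_n;\xi_n\le x)$. Therefore
\begin{align*}
\e F_n-\e F_{n-1}
&=\delta\,\e\big[(w_\sigma-w_{\sigma-n})\,\varphi_\delta(a\delta-S_{n-1})\big]\\
&=\delta\,\varphi_{n\delta}(an\delta)\,\e\big[w_\sigma-w_{\sigma-n}\,\big|\,S_n=0\big].
\end{align*}
The last line is Bayes' formula: $\varphi_{n\delta}(an\delta)$ is the density of $S_n$ at $0$, and $\varphi_\delta(a\delta-S_{n-1})$ is its conditional density at $0$ given $\xi_1,\dots,\xi_{n-1}$.

Given $S_n=0$, the steps are exchangeable and $S_0,\dots,S_{n-1}$ are almost surely distinct. Moving the last step to the front then preserves the law and increases $\sigma$ by one modulo $n$. So $\sigma$ is conditionally uniform on $\{0,\dots,n-1\}$, and \eqref{eq:F} follows.
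\end{proof}

\section{Main results}\label{s:main}

Let $\Psi(x):=\int_x^\infty\varphi_1(y)\,\dd y$, and define
\begin{equation}\label{def:JE}
\begin{split}
\mathcal J_H(T,a)&:=\frac1{\sqrt{2\pi}\,(H+\frac12)}\int_0^Tt^{H-1}e^{-a^2t/2}\,\dd t,\\
\mathcal E_{1/2}(T,a)&:=\int_0^T\Psi(a\sqrt t)\,\dd t .
\end{split}
\end{equation}

\begin{proposition}\label{prop:mean}
For all $H\in(0,1)$, $\cc\in\R^2$ and admissible $(T,a)$,
\begin{equation}\label{eq:mean}
\e X_H^\cc\big(\tau(T,a)\big)=(c_+-c_-)\,\mathcal J_H(T,a),\qquad
\e\,\tau(T,a)=\mathcal E_{1/2}(T,a).
\end{equation}
\end{proposition}

The integrals in \eqref{def:JE} have the closed forms given in \cite[Propositions~2 and~3]{Bis}. With $\gamma(s,x):=\int_0^xu^{s-1}e^{-u}\,\dd u$, the substitution $u=a^2t/2$ gives, for $a\ne0$,
\[
\mathcal J_H(T,a)=\frac{2^H|a|^{-2H}\,\gamma(H,\frac{a^2T}2)}{\sqrt{2\pi}\,(H+\frac12)},
\qquad\text{while}\qquad
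\mathcal J_H(T,0)=\frac{T^H}{\sqrt{2\pi}\,H(H+\frac12)}.
\]
Here $\gamma(H,\infty)=\Gamma(H)$. Next, $\mathcal E_{1/2}(T,0)=T/2$ and $\mathcal E_{1/2}(\infty,a)=a^{-2}\int_0^\infty2x\Psi(x)\,\dd x=1/(2a^2)$. For $T<\infty$ and $a\neq0$,
\[
\mathcal E_{1/2}(T,a)=\frac1{2a^2}\left(a^2T+(1-a^2T)\erf\Big(a\sqrt{\tfrac T2}\Big)-a\sqrt{\tfrac{2T}\pi}\,e^{-a^2T/2}\right),
\]
because the right-hand side vanishes at $T=0$ and has $T$-derivative $\Psi(a\sqrt T)$.

Following \cite{Bis}, for $V_H^\cc>0$ we set
\[
m_H^\cc(T,a):=\e\big[B_H^\cc(\tau(T,a))-a\tau(T,a)\big],\qquad
m_H(T,a):=\sup_{\cc:\,V_H^\cc>0}m_H^\cc(T,a),
\]
and
\[
\underline{\mathscr M}_H(T,a):=\sup_{\rho>0}\rho^{-H}m_H(\rho T,\rho^{H-1}a).
\]
The next two statements are \cite[Proposition~4 and Corollary~2]{Bis}.

\begin{proposition}\label{prop:m}
For all $H\in(0,1)$, all $\cc$ with $V_H^\cc>0$ and all admissible $(T,a)$,
\[
m_H^\cc(T,a)=\frac{c_+-c_-}{\sqrt{V_H^\cc}}\,\mathcal J_H(T,a)-a\,\mathcal E_{1/2}(T,a).
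\]
Moreover,
\[
m_H(T,a)=m_H^{(1,-1)}(T,a)=\frac{\mathcal J_H(T,a)}{C_H\sin\theta_H}-a\,\mathcal E_{1/2}(T,a).
\]
\end{proposition}

\begin{corollary}\label{coro:bound}
For all $H\in(0,1)$ and admissible $(T,a)$,
\[
\mathscr M_H(T,a)\ge\underline{\mathscr M}_H(T,a).
\]
With $r_H:=\big(C_H(H+\frac12)\sin\theta_H\big)^{-1}$, the bound is explicit in two cases:
\begin{itemize}
\item[(i)] for $T\in(0,\infty)$, $\displaystyle\ \underline{\mathscr M}_H(T,0)=\frac{r_HT^H}{\sqrt{2\pi}\,H}$;
\item[(ii)] for $a>0$, $\displaystyle\ \underline{\mathscr M}_H(\infty,a)=\frac{1-H}{2aH}\left(\frac{2^{H+1}a^{1-2H}H\,\Gamma(H)\,r_H}{\sqrt{2\pi}}\right)^{1/(1-H)}$.
\end{itemize}
\end{corollary}

\subsection{Secondary results}
The two consequences drawn in \cite[Corollaries~3 and~4]{Bis} can be read off from these formulas.

\subsubsection*{Small Hurst index}
As $H\downarrow0$ we have $C_H^2\sim1/H$ and $\sin\theta_H\to1/\sqrt2$. Corollary~\ref{coro:bound}(i) therefore gives $\underline{\mathscr M}_H(1,0)\sim2/\sqrt{\pi H}$.

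\subsubsection*{Derivative at $H=\frac12$}
By \cite[Theorem~1]{BDR}, the map $H\mapsto\mathscr M_H(T,a)$ is differentiable at $\frac12$ for every admissible pair. We use this result only in the present paragraph. The difference $\mathscr M_H-m_H$ is nonnegative, and it vanishes at $H=\frac12$ because $B_{1/2}^{(1,-1)}=B$. The two functions thus have the same derivative there. By \eqref{eq:V} and \eqref{eq:K}, $r_H$ is the correlation of $B_H^{(1,-1)}(1)$ and $B(1)$. Hence $r_H\le1=r_{1/2}$, and its derivative at $\frac12$ is zero. Differentiating the formula for $m_H$ gives
\[
\frac{\partial}{\partial H}\mathscr M_H(T,a)\Big|_{H=1/2}
=\int_0^T\frac{e^{-a^2t/2}\log t}{\sqrt{2\pi t}}\,\dd t .
\]
For $a\ne0$ this equals $\frac1{\sqrt\pi|a|}\big[\log(2a^{-2})\,\gamma(s,\frac{a^2T}2)+\partial_s\gamma(s,\frac{a^2T}2)\big]_{s=1/2}$.

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
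Write $X:=X_H^\cc$ and $\overline X(t):=\sup_{s\in[0,t]}|X(s)|$.

\emph{Finite horizon.} Let $N\ge1$ and $\delta:=T/N$. We apply Lemma~\ref{lem:walk} with
\[
\xi_i:=B(i\delta)-B((i-1)\delta),\qquad w_j:=\frac1\delta\int_{j\delta}^{(j+1)\delta}k(u)\,\dd u .
\]
By \eqref{def:X}, $\cov(X(j\delta),\xi_i)=\delta(w_{j-i}-w_{-i})$. Gaussian regression then gives
\[
\e\big[X(j\delta)\,\big|\,\xi_1,\dots,\xi_N\big]=\sum_{i=1}^N(w_{j-i}-w_{-i})\,\xi_i,\qquad0\le j\le N.
\]
As $\sigma_N$ is a function of $\xi_1,\dots,\xi_N$, we may put $j=\sigma_N$. The term $\sum_iw_{-i}\xi_i$ has mean zero, so $\e X(\delta\sigma_N)=\e F_N$. Furthermore, $\delta\sum_{j=0}^{n-1}(w_j-w_{j-n})$ is the integral in \eqref{eq:K} with $t=n\delta$. Summing \eqref{eq:F} and \eqref{eq:sigma} over $n$, we obtain
\begin{align*}
\e X(\delta\sigma_N)&=\frac{c_+-c_-}{\sqrt{2\pi}\,(H+\frac12)}\sum_{n=1}^N\delta\,(n\delta)^{H-1}e^{-a^2n\delta/2},\\
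\e(\delta\sigma_N)&=\sum_{n=1}^N\delta\,\Psi(a\sqrt{n\delta}).
\end{align*}

Let $N\to\infty$. The right-hand sides are Riemann sums of monotone integrable functions on $(0,T]$, and they converge to the right-hand sides in \eqref{eq:mean}. On the left, $\delta\sigma_N\to\tau(T,a)$ almost surely, since $B(t)-at$ is continuous and has a unique maximizer. As $X$ is continuous, $|X(\delta\sigma_N)|\le\overline X(T)$ and $\delta\sigma_N\le T$, dominated convergence proves \eqref{eq:mean}.

\emph{Infinite horizon.} Let $a>0$ and $T\uparrow\infty$. Then $\tau(T,a)$ increases to $\tau(\infty,a)$, and monotone convergence gives $\e\,\tau(\infty,a)=\mathcal E_{1/2}(\infty,a)<\infty$. The first identity in \eqref{eq:mean} passes to the limit by dominated convergence, because
\[
|X(\tau(T,a))|\le\tau(\infty,a)+\sup_{t\ge0}\{|X(t)|-t\}
\]
and the supremum is integrable. To check the latter, take $p:=2/(1-H)$ and use $(x-y)_+\le x^py^{1-p}$ for $x\ge 0$, $y>0$. This gives
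\[
0\le\sup_{t\ge0}\{|X(t)|-t\}\le\overline X(1)+\sum_{j\ge0}2^{j(1-p)}\,\overline X(2^{j+1})^p .
\]
By self-similarity the $j$th summand has mean $2^{Hp-j}\,\e\big[\overline X(1)^p\big]$, which is summable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:m}]
The formula for $m_H^\cc$ follows at once from \eqref{eq:mean}. By \eqref{eq:V}, we have $(c_+-c_-)/\sqrt{V_H^\cc}\le1/(C_H\sin\theta_H)$, with equality for $\cc=(1,-1)$. Since $\mathcal J_H(T,a)>0$, this pair maximizes $m_H^\cc(T,a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:bound}]
The supremum of $B_H^\cc(t)-at$ is at least its value at $\tau(T,a)$, so $\mathscr M_H\ge m_H$. By self-similarity, for every $\rho>0$,
\[
\mathscr M_H(T,a)=\rho^{-H}\mathscr M_H(\rho T,\rho^{H-1}a)\ge\rho^{-H}m_H(\rho T,\rho^{H-1}a).
\]
This proves the bound. For $a=0$ the last expression equals $r_HT^H/(\sqrt{2\pi}H)$ for every $\rho$, which is (i). For $T=\infty$ it equals
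\[
Dx^H-\frac x{2a},\qquad\text{where}\quad x:=\rho^{1-2H},\quad D:=\frac{2^H\Gamma(H)\,r_H}{\sqrt{2\pi}\,a^{2H}} .
\]
Over $x>0$ this is maximal at $x_0:=(2aHD)^{1/(1-H)}$, where it takes the value $\frac{1-H}{2aH}x_0$. If $H\neq\frac12$, then $x$ ranges over all of $(0,\infty)$. If $H=\frac12$, then $D=1/a$ and $x=1=x_0$. In both cases (ii) follows.
\end{proof}

\end{document}
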